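\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ack}{\mathcal{F}}
\newcommand{\RCAo}{\mathsf{RCA_0}}
\newcommand{\RCAs}{\mathsf{RCA_0^*}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\WPH}{\mathrm{WPH}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\hgt}{\mathrm{ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Optimal bounds for the Termination Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steila and Yokoyama related the running time of a program to the number of relations in a transition invariant for it, and asked how many linearly bounded relations are needed for a program bounded by the fast growing function $F_k$. We show that for $k\ge2$ the answer is exactly $k$, whether or not the program is deterministic.

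We prove matching bounds in the other direction, and extend the correspondence to all ordinals below $\varepsilon_0$. We also determine the strength of the bounded Termination Theorem over $\RCAs$, and show that the bounds for its $n$-th iterate lie exactly at level $2^n$ of the Fast Growing Hierarchy.
\end{abstract}

\section{Introduction}

The Termination Theorem of Podelski and Rybalchenko \cite{PR} says that a relation $R$ is well-founded as soon as its transitive closure is covered by finitely many well-founded relations. Such a cover is called a transition invariant. By Ramsey's Theorem for pairs it is enough that the covering relations have no infinite \emph{transitive} decreasing sequences; this is the content of the $H$-closure Theorem \cite{BS}.

Steila and Yokoyama \cite{SY} proved that the Termination Theorem is equivalent over $\RCAo$ to a weak form of Ramsey's Theorem, and went on to a quantitative version. If the steps of $R$ are controlled by $F_h$, an invariant composed of $k$ relations bounded by $F_h$ gives the bound $F_{k+h+5}$ for $R$. Conversely, a deterministic relation bounded by $F_k$ has an invariant composed of $k+2$ relations bounded by $F_0(x)=x+1$. For non-deterministic relations they obtained only $H$-bounds, which restrict just the transitive sequences. They asked for the least possible number of relations.

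The goal of this paper is to make this correspondence exact. The terminology is recalled in Section~\ref{sec:prelim}.

\begin{main}
Let $k\ge2$, $h\ge0$ and $m=\max(h-1,0)$. Let $R$ be any binary relation on $\N$.
\begin{enumerate}
\item If $R$ is bounded by $F_{m+k}$, then it has a transition invariant composed of $k$ relations bounded by $F_h$.
\item If $R$ is $F_m$-controlled and has a transition invariant composed of $k$ relations $H$-bounded by $F_h$, then it is bounded by a function in $\Ack_{m+k}$.
\item In (1), $k-1$ relations do not suffice, even for deterministic $R$ and even with $H$-bounds.
\item For $k\ge4$ the two directions match asymptotically in the argument of $F_{m+k}$. Item (1) holds with a bound $F_{m+k}((k-o(1))F_h(x))$, and in (2) one may take $F_{m+k}(k(F_h(x)+2))$ for all large $x$.
\end{enumerate}
\end{main}

Work in this area has mostly concerned the direction from invariants to bounds. For invariants with weight functions, primitive recursive bounds were obtained in \cite{BOS}, and the exact level of the hierarchy follows from the analysis of Dickson's Lemma by Figueira et al.\ \cite{FFSS}; see also \cite{Sch,OP}. These methods do not apply to $H$-bounds. For linear $H$-bounds and successor control, the problem is that of the Paris--Harrington numbers for pairs, and bounds of the kind in (2) and (4) go back to Erd\H{o}s and Mills \cite{EM}. For larger ordinals, following \cite{KS,PY,KY}, Le Hou\'erou and Patey \cite{LP} proved that every $k$-coloring of the pairs of an $\omega^{kn+3}$-large set with minimum at least $18$ has an $\omega^n$-large homogeneous set. When only ordinal ranks are measured, and not lengths, natural products of ordinals appear in \cite{BG}, and colorings of pairs in well-founded trees are analysed in \cite{CD}. We know of no earlier improvement of the direction from bounds to invariants.

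In Section~\ref{sec:ramsey} we prove a Ramsey theorem for arbitrary ordinals $\omega^{\alpha_0},\dots,\omega^{\alpha_{k-1}}<\varepsilon_0$. Its bound is at the level of the natural sum $\alpha_0\oplus\dots\oplus\alpha_{k-1}$, with no additive loss. It applies to the sets which arise from controlled computations, whereas \cite{LP} treats arbitrary large sets and finite exponents.

In Section~\ref{sec:bounds} we prove the Main Theorem, which for $h=0$ answers the third question of \cite[Section 10]{SY}. We also extend both directions to all ordinals below $\varepsilon_0$. In the setting of \cite{SY}, the level $k+h+5$ becomes $k+h$, which is optimal.

In Section~\ref{sec:rm} we answer the second question of \cite{SY} for $h\ge1$ and $k\ge2$. (The first is settled by \cite{TY,SlY}.) Finally, in Section~\ref{sec:iter} we show that the bounds for $n$ iterated applications lie at level $2^n$. Iterating the theorem of \cite{LP} gives level $2^{n+2}-3$.

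\section{Bounds, $H$-bounds and large sets}\label{sec:prelim}

\subsection{Transition invariants}

All relations are on $\N$, and $yRx$ means that there is a step from $x$ to $y$. An \emph{$R$-sequence} is a sequence $a_0,\dots,a_{l-1}$ with $a_{j+1}Ra_j$ for all $j<l-1$. It is \emph{transitive} if $a_jRa_i$ whenever $i<j$.

\begin{definition}
\begin{itemize}
\item $R$ is \emph{bounded} by $f$ if every $R$-sequence starting from $x$ has length at most $f(x)$. It is \emph{$H$-bounded} by $f$ if this holds for transitive sequences.
\item Relations $T_0,\dots,T_{k-1}$ \emph{compose a transition invariant} for $R$ if $R^+\subseteq T_0\cup\dots\cup T_{k-1}$.
\item A \emph{control function} is a nondecreasing $g:\N\to\N$ with $g(x)>x$. The relation $R$ is \emph{$g$-controlled} if $yRx$ implies $y\le g(x)$.
\end{itemize}
\end{definition}

Some control is needed to get bounds from invariants, since one step could otherwise start an arbitrarily long countdown.

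All ordinals are below $\varepsilon_0$. The \emph{norm} is defined on Cantor normal forms by $N(0)=0$ and $N(\sum_j\omega^{\beta_j}c_j)=\max_j\max(c_j,N(\beta_j))$. The natural sum $\oplus$ is strictly increasing in each argument, and $N(\alpha\oplus\beta)\le N(\alpha)+N(\beta)$.

\begin{definition}
$T$ has \emph{$H$-rank $\alpha$ with norm $f$} if there is a map $o$ from the nonempty transitive $T$-sequences to $\alpha$ which strictly decreases under proper extension and satisfies $N(o(\sigma))\le f(\max\sigma)$.
\end{definition}

Let $f$ be nondecreasing. If $T$ is $H$-bounded by $f$, then $o(\sigma)=f(\sigma_0)-|\sigma|$ shows that it has $H$-rank $\omega$ with norm $f$. A \emph{ranking function} for $T$ is an ordinal-valued $w$ such that $yTx$ implies $w(y)<w(x)$; it is a \emph{weight function} if its values are finite. A ranking function into $\alpha$ with $N(w(x))\le f(x)$ gives $H$-rank $\alpha$ with norm $f$, by applying $w$ to the last entry.

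\subsection{The Fast Growing Hierarchy}

Put $F_0(x)=x+1$ and $F_{n+1}(x)=F_n^{(x+1)}(x)$. The class $\Ack_n$ is the closure of constants, projections, sum and $F_0,\dots,F_n$ under substitution and limited recursion. We write $\exp_d$ for the $d$-th iterate of $x\mapsto2^x$.

For $\alpha>0$ let $\alpha[t]$ be the greatest of the finitely many $\beta<\alpha$ with $N(\beta)\le t$. In the style of \cite{BCW}, for a control function $g$ put
\[
g_0=g,\qquad g_\alpha(t)=g_{\alpha[t]}^{(t+1)}(t).
\]
By induction, $g_\alpha(t)>t$, and $g_\alpha(t)$ is nondecreasing in each of $t$, $\alpha$ and $g$. Also $(F_m)_n(t)=F_{m+n}(t)$ for $t\ge n$. For $t\ge2$ we have $g_2(t)\ge2^t$ and $g_3(t)\ge\exp_{t+1}(t)$.

\begin{lemma}\label{lem:absorb}
If $\gamma\ge3$ and $t>d\ge1$, then $(g_\gamma\circ\exp_d)^{(n)}(t)\le g_\gamma^{(n)}(\exp_{d+1}(t))$ for every $n$.
\end{lemma}
\begin{proof}
Let $L(u)=\exp_d(u)+d+1$, so that $u\le L(u)\le\exp_{d+1}(u)$ for $u>d$. For $w>d$ we have $\gamma[w]\ge2$, hence
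\[
g_\gamma(w+d+1)\ge g_{\gamma[w]}^{(d+1)}(g_\gamma(w))\ge\exp_{d+1}(g_\gamma(w))\ge L(g_\gamma(w)).
\]
Taking $w=\exp_d(u)$ gives $L(g_\gamma(\exp_d(u)))\le g_\gamma(L(u))$. Now iterate.
\end{proof}

\subsection{Large sets}

We use the variant of Ketonen--Solovay largeness \cite{KS} which fits the functions above.

\begin{definition}
A finite set $\{x_0<\dots<x_{l-1}\}$ is \emph{$\gamma$-small} if there are labels $\gamma>\xi_0>\dots>\xi_{l-1}$ with $N(\xi_j)\le x_j$. Otherwise it is \emph{$\gamma$-large}.
\end{definition}

Largeness passes to supersets and to smaller ordinals. A set with more than $n$ elements is $n$-large, and a nonempty $X$ is $\omega$-large if and only if $|X|>\min X+1$. For $\gamma>0$ the best label for the minimum is $\gamma[\min X]$, so
\begin{equation}\label{eq:greedy}
X\text{ is $\gamma$-large}\iff X\setminus\{\min X\}\text{ is $\gamma[\min X]$-large}.
\end{equation}
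The \emph{successor function} of an infinite set $X$ is $s(y)=\min\{x\in X:x>y\}$. The first part of the next lemma is the length function theorem of \cite{Sch} in our notation.

\begin{lemma}\label{lem:hardy}
\begin{enumerate}
\item Let $X$ be infinite, with successor function $s$ and minimum $t\ge1$. Assume $c=1$ or $t\ge\max(c,N(\alpha))$. Then $X\cap[0,y]$ is $\omega^\alpha c$-large if and only if $y\ge s_\alpha^{(c)}(t)$.
\item If $\delta\ge2$ and $x\ge1$, the first $g_\delta(x-1)$ elements of $\{x,g(x),g^{(2)}(x),\dots\}$ form an $\omega^\delta$-small set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\gamma=\omega^{\beta_1}+\dots+\omega^{\beta_n}$ with $\beta_1\ge\dots\ge\beta_n$, put $s^\gamma=s_{\beta_1}\circ\dots\circ s_{\beta_n}$, and let $s^0$ be the identity. For $\alpha>0$ and $\beta=\alpha[t]$ we have $(\omega^\alpha)[t]=\omega^\beta t+(\omega^\beta)[t]$. So induction on $\alpha$ gives
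\begin{equation}\label{eq:hardy}
s^\gamma(t)=s^{\gamma[t]}(s(t))
\end{equation}
for $\gamma=\omega^\alpha$. The identity follows for every $\gamma>0$ with $N(\gamma)\le t$, since then $[t]$ acts only on the last term. By \eqref{eq:greedy}, \eqref{eq:hardy} and induction on $\gamma$, in both cases $X\cap[t,y]$ is $\gamma$-large exactly when $y\ge s^\gamma(t)$.

(2) Let $X$ be the displayed set. On $X$ we have $s_\beta=g_\beta$ for all $\beta$, so $X\cap[0,g_\delta(x))$ is $\omega^\delta$-small. Put $\eta=\delta[x]\ge1$ and $w=g_\eta^{(x)}(x)\ge g_\delta(x-1)$. The small set contains $w,g(w),\dots,g^{(w)}(w)$, because these are below $g_1(w)\le g_\eta(w)=g_\delta(x)$.
\end{proof}

We write $A<B$ if $\max A<\min B$.

\begin{lemma}\label{lem:glue}
Let $\alpha>0$ and let $H_0<\dots<H_c$ be nonempty. Assume that each $H_j$ with $j\ge1$ is $\omega^{\alpha[u_j]}(u_j+1)$-large for some $u_j\ge\max H_{j-1}$. Then $\bigcup_jH_j$ is $\omega^\alpha c$-large.
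\end{lemma}
\begin{proof}
Suppose that the union has labels below $\omega^\alpha c$. Write the label of $\max H_{j-1}$ as $\omega^\alpha n+\zeta$ with $\zeta<\omega^\alpha$. As $N(\zeta)\le u_j$, we have $\zeta<\omega^{\alpha[u_j]}(u_j+1)$. Therefore the label of $\max H_j$ is below $\omega^\alpha n$: otherwise, removing $\omega^\alpha n$ from the labels on $H_j$ would contradict its largeness. So the coefficient $n$ starts below $c$ and drops $c$ times, which is impossible.
\end{proof}

The next lemma is the usual lexicographic construction for lower bounds (compare \cite{BG,KPW}).

\begin{lemma}\label{lem:proj}
Let $\delta=\alpha_0\oplus\dots\oplus\alpha_{k-1}$. There are maps $\pi_i:\omega^\delta\to\omega^{\alpha_i}$ which do not increase the norm, such that $\xi>\xi'$ implies $\pi_i(\xi)>\pi_i(\xi')$ for some $i$.
\end{lemma}
\begin{proof}
Write $\delta=\omega^{\eta_1}+\dots+\omega^{\eta_n}$ with $\eta_1\ge\dots\ge\eta_n$, and give color $i$ to the terms which come from $\alpha_i$. Each $\beta<\delta$ is uniquely $\omega^{\eta_1}+\dots+\omega^{\eta_{j-1}}+\zeta$ with $\zeta<\omega^{\eta_j}$. Give $\beta$ the color $i$ of the $j$-th term, and obtain $\beta^*<\alpha_i$ by deleting those of the first $j-1$ terms whose color is not $i$. The map $\beta\mapsto\beta^*$ is increasing on each color and does not increase the norm. Put
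\[
\pi_i\Bigl(\sum_\beta\omega^\beta c_\beta\Bigr)=\sum_{\beta\text{ of color }i}\omega^{\beta^*}c_\beta .
\]
Given $\xi>\xi'$, take the color of the greatest exponent at which their coefficients differ.
\end{proof}

\section{Ramsey's Theorem for pairs and natural sums}\label{sec:ramsey}

Let $\Ram(n_0,\dots,n_{k-1})$ be the finite Ramsey number for pairs, and let $\Ram_k(n)\le k^{kn}$ be its diagonal value.

\begin{definition}
A control function $g$ is \emph{regular} if $g=F_0$, or if $g_1(y)\ge y^2$ for all $y$. An infinite set $X$ with successor function $s$ is \emph{$g$-thick} if $s^{(y^2)}(y)\le g_1^{(3)}(y^2)$ for all $y\ge\min X$.
\end{definition}

Every control function $g\ge F_1$ is regular, so all the $F_m$ are. If $s\le g$ from $\min X$ on, then $X$ is $g$-thick.

\begin{theorem}\label{thm:ramsey}
Let $k\ge2$, $c\ge1$, $\alpha_0,\dots,\alpha_{k-1}\ge1$ and $\delta=\bigoplus_i\alpha_i$. Let $g$ be regular and let $X$ be $g$-thick, with $t=\min X$ sufficiently large in terms of $k$, $c$ and the $\alpha_i$. Then every $P:[X]^2\to k$ has, for some $i$, an $\omega^{\alpha_i}c$-large homogeneous set of color $i$ inside $X\cap[0,b]$, where we may take
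\begin{enumerate}
\item $b=(g_\delta\circ\exp_8)^{(r)}(t)$, with $r=\Ram_k(c+1)-1$;
\item $b=g_\delta(k(t+2))$, if $c=1$ and $\delta\ge4$.
\end{enumerate}
\end{theorem}

The proof uses groupings, an idea from \cite{PY,KY}. Forming a grouping has an exponential cost. From level $2$ on, the hierarchy absorbs this cost. At the bottom we use a different argument, whose cost is polynomial.

Fix $k$, $g$, $X$ and $P$, and put $E=\exp_2$. In the lemmas, ``large $t$'' means that $t\ge\min X$ and that $t$ exceeds a constant depending only on $k$.

\subsection{Groupings}

\begin{definition}
Let $\delta\ge2$.
\begin{itemize}
\item A finite $Y\subseteq X$ is \emph{$(\delta,t)$-rich} if for all $\beta_0,\dots,\beta_{k-1}\ge0$ of norm at most $t$ with $\bigoplus_i\beta_i<\delta$, there is $i$ such that $Y$ has an $\omega^{\beta_i}(t+1)$-large homogeneous subset of color $i$.
\item $\rho_\delta(t)$ is the least $y$, if there is one, such that every partition of $X\cap(t,y]$ into at most $t$ parts has a $(\delta,t)$-rich part.
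\item A \emph{$\delta$-grouping} is a sequence $Y_0<\dots<Y_r$ of nonempty finite subsets of $X$ such that $P$ is constant on $Y_a\times Y_b$ for all $a<b$, and $Y_j$ is $(\delta,\max Y_{j-1})$-rich for $j\ge1$.
\end{itemize}
\end{definition}

Richness passes to smaller $t$. Hence a subsequence of a grouping is a grouping.

\begin{lemma}\label{lem:step}
Let $Y_0<\dots<Y_r$ be a $\delta$-grouping. Assume $\bigoplus_i\beta_i\le\delta$, $N(\beta_i)\le\max Y_0$, $1\le c_i\le\max Y_0+1$, and $r+1\ge\Ram(c_0+1,\dots,c_{k-1}+1)$. Then for some $i$ the union of the $Y_j$ has an $\omega^{\beta_i}c_i$-large homogeneous subset of color $i$.
\end{lemma}
\begin{proof}
Passing to a subsequence, assume that $r=c_i$ and that all pairs between different sets have color $i$. If $\beta_i=0$, take one point from each set.

Otherwise, for $j\ge1$ put $u_j=\max Y_{j-1}$. Replacing $\beta_i$ by $\beta_i[u_j]$ makes the natural sum smaller than $\delta$, so the richness of $Y_j$ applies to the new tuple. If for some $j$ it gives a color $i'\ne i$, we are done, since $u_j+1\ge c_{i'}$. If not, each such $Y_j$ has an $\omega^{\beta_i[u_j]}(u_j+1)$-large homogeneous subset $H_j$ of color $i$. Apply Lemma~\ref{lem:glue} with $H_0=\{\max Y_0\}$.
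\end{proof}

\begin{lemma}\label{lem:group}
Let $t_0\ge M$ be large, and assume that $t_j=\rho_\delta(E(t_{j-1}))$ exists for $1\le j\le M$. Let $X\cap(t_0,t_M]$ be partitioned into at most $t_0$ parts. Then there is a $\delta$-grouping $Y_1<\dots<Y_M$ such that each $Y_j\subseteq(t_{j-1},t_j]$ is $(\delta,t_{j-1})$-rich, lies in one part, and has $P(x,\cdot)$ constant on it for every $x\in X\cap[0,t_{j-1}]$.
\end{lemma}
\begin{proof}
Choose $Y_M,\dots,Y_1$ in this order. To choose $Y_j$, put $u=t_{j-1}$. Classify the points $y\in X\cap(E(u),t_j]$ by their part, by the colors $P(x,y)$ for $x\in X\cap[0,u]$, and by the colors $P(y,\min Y_b)$ for $b>j$. There are at most $uk^{2u+1}\le E(u)$ classes. One of them is $(\delta,E(u))$-rich, and we take it as $Y_j$. For $a<b$, $y\in Y_a$ and $z\in Y_b$ we get $P(y,z)=P(y,\min Y_b)=P(\min Y_a,\min Y_b)$.
\end{proof}

\subsection{The second level}

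The next proof uses greedy embedding in the manner of Erd\H{o}s and Hajnal \cite{EH}, with a density threshold which varies from block to block.

\begin{lemma}\label{lem:base}
For large $t$, $\rho_2(t)\le g_2(\exp_6(t))$.
\end{lemma}
\begin{proof}
Let $p(y)=s^{(y^2)}(y)$. As $p(y)\ge y^2$, the interval $(y,p^{(K)}(y)]$ contains at least $y^{2^K}$ elements of $X$ for $K\ge1$. Put
\[
q=\Ram_k(t+2),\quad n=q+t+1,\quad y_1=2^{2^n},\quad y_{j+1}=p^{(n+2)}(y_j)\quad(1\le j\le t2^n).
\]
We first show that $\rho_2(t)\le y_{t2^n+1}$. Take a partition into at most $t$ parts. Each interval $(y_j,y_{j+1}]$ contains at least $y_j^{4n+2}$ elements of $X$. So there is one part $Y$ such that $A_j=Y\cap(y_j,y_{j+1}]$ has at least $y_j^{4n+1}$ elements for $2^n$ values of $j$.

To see that $Y$ is $(2,t)$-rich, fix a color $i$. It suffices to find in $Y$ either $t+2$ points homogeneous in a color other than $i$, or an $\omega(t+1)$-large homogeneous set of color $i$. This covers the tuples of sum $1$, and hence also the zero tuple. Call a pair \emph{black} if its color is not $i$. By the choice of $q$, we may assume that $Y$ has no black clique of size $q$.

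We run $n$ rounds, starting from the increasing list of the $2^n$ sets $A_j$. In each round remove the first set $A$ from the list. For $v\in A$ and a remaining set $B\subseteq A_j$, call $v$ \emph{heavy} for $B$ if it has more than $|B|/(2y_j)$ black neighbours in $B$, and \emph{light} otherwise. Note that $|A|\le y_j$.
\begin{itemize}
\item If some $v$ is heavy for at least half of the remaining sets, output the point $v$. Keep only these sets, and shrink each to the black neighbours of $v$.
\item Otherwise each $v$ is light for at least half of them. There are at most $y_1$ subfamilies of the list, so there is $A'\subseteq A$ with $|A'|\ge|A|/y_1$ whose points are all light for the same sets. Output the set $A'$. Keep only these sets, and delete from each the black neighbours of points of $A'$. At most half of each set is deleted.
\end{itemize}
A list of length at least $2^a-1$ is left with length at least $2^{a-1}-1$. A set kept inside $A_j$ shrinks by a factor of at most $2y_j\le y_j^2$. So all $n$ rounds can be carried out.

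The points output form a black clique. Hence at least $n-(q-1)=t+2$ sets are output, and all pairs between two of them have color $i$. An output set inside $A_j$ has at least $y_j^{2n}\ge(y_j+2)^q$ elements. Since $\Ram(q,a)\le\binom{q+a-2}{q-1}\le a^q$, it contains $y_j+2$ points homogeneous in color $i$. The earlier sets lie in $[0,y_j]$. So Lemma~\ref{lem:glue} with $\alpha=1$ gives an $\omega(t+1)$-large homogeneous set of color $i$, as required.

For large $t$ we conclude that $\rho_2(t)\le p^{(D)}(D)$, where $D=\exp_4(t)$. Now use thickness. If $g_1(y)\ge y^2$ for all $y$, then $p(y)\le g_1^{(4)}(y)$ for $y\ge t$, so $\rho_2(t)\le g_2(4D)$. If $g=F_0$, then $p(y)\le8y^2+7\le y^3$ for $y\ge t$, so $\rho_2(t)\le D^{3^D}\le\exp_7(t)$. Both bounds are at most $g_2(\exp_6(t))$.
\end{proof}

\subsection{Higher levels}

\begin{lemma}\label{lem:rho}
For every $\delta\ge2$ and large $t$, $\rho_\delta(t)\le g_\delta(\exp_6(t))$.
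\end{lemma}
\begin{proof}
We use induction on $\delta$, starting from Lemma~\ref{lem:base}. Let $\delta\ge3$ and $\eta=\delta[kt]\ge2$. Apply Lemma~\ref{lem:group} to $\eta$, with $t_0=M=E(t)$ and any partition of $X\cap(t,t_M]$ into at most $t$ parts. As $M\ge t\,\Ram_k(t+2)$, one part contains an $\eta$-grouping of $\Ram_k(t+2)$ sets.

If $N(\beta_i)\le t$ and $\bigoplus_i\beta_i<\delta$, then this sum has norm at most $kt$, so it is at most $\eta$. By Lemma~\ref{lem:step} with $c_i=t+1$, the part is therefore $(\delta,t)$-rich. Thus $\rho_\delta(t)\le t_M$. By the induction hypothesis $t_j\le g_\eta(\exp_8(t_{j-1}))\le g_\eta^{(9)}(t_{j-1})$, whence
\[
\rho_\delta(t)\le g_\eta^{(9E(t))}(E(t))\le g_\delta(\exp_6(t)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
(1) Apply Lemma~\ref{lem:group} to $\delta$, with $t_0=t$, $M=r$ and the trivial partition. Then $\{t\},Y_1,\dots,Y_r$ is a $\delta$-grouping, and $t_r\le b$ by Lemma~\ref{lem:rho}. Conclude by Lemma~\ref{lem:step}.

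(2) Apply Lemma~\ref{lem:group} to $\eta=\delta[kt]\ge3$, with $t_0=M=k(t+1)+1$. Some $t+2$ of the sets $Y_j$ are joined to the point $t$ in the same color $i$. Apply Lemma~\ref{lem:step} to these sets, with $\beta_i=\alpha_i[t]$ and $c_i=t+1$, and with $\beta_{i'}=\alpha_{i'}$ and $c_{i'}=1$ for $i'\ne i$. This is allowed because the natural sum is at most $\eta$ and $\Ram(t+2,2,\dots,2)=t+2$. If we get a color $i'\ne i$, we are done. If we get color $i$, adding the point $t$ gives an $\omega^{\alpha_i}$-large homogeneous set, by Lemma~\ref{lem:glue}. Finally, Lemmas~\ref{lem:rho} and~\ref{lem:absorb} give
\[
t_M\le(g_\eta\circ\exp_8)^{(M)}(M)\le g_\eta^{(M)}(\exp_9(M))\le g_\eta^{(M+1)}(M)\le g_\delta(M)\le b.\qedhere
\]
\end{proof}

\section{Optimal bounds via the Fast Growing Hierarchy}\label{sec:bounds}

In this section $k\ge2$, $\alpha_0,\dots,\alpha_{k-1}\ge1$ and $\delta=\bigoplus_i\alpha_i$.

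\subsection{From transition invariants to bounds}

\begin{theorem}\label{thm:upper}
Let $g$ be regular, and let $f\le g_1^{(2)}$ be strictly increasing. Let $R$ be $g$-controlled, with a transition invariant composed of relations $T_i$ of $H$-rank $\omega^{\alpha_i}$ with norm $f$. For all sufficiently large $x$, every $R$-sequence starting at or below $x$ has length at most $g_\delta(\exp_8(f(x)))$. If $\delta\ge4$, its length is at most $g_\delta(k(f(x)+2))$.
\end{theorem}
\begin{proof}
Let $a_0,\dots,a_{l-1}$ be such a sequence, so that $a_j\le g^{(j)}(x)$. Put $x_j=f(g^{(j)}(x))$ and $X=\{x_j:j\in\N\}$. If $x_j\le y<x_{j+1}$, then $g^{(j)}(x)\le y$, and so
\[
s^{(y^2)}(y)=x_{j+y^2}\le f(g^{(y^2)}(y))\le g_1^{(3)}(y^2).
\]
Thus $X$ is $g$-thick. For $j<j'<l$ give $\{x_j,x_{j'}\}$ a color $i$ such that $a_{j'}T_ia_j$. Color the other pairs arbitrarily.

A homogeneous subset of $\{x_0,\dots,x_{l-1}\}$ of color $i$ corresponds to a transitive $T_i$-sequence. The $H$-ranks of the initial segments of this sequence are labels showing that the subset is $\omega^{\alpha_i}$-small. So the set given by Theorem~\ref{thm:ramsey} for $c=1$ (and hence $r=1$) contains some $x_j$ with $j\ge l$. Therefore $l\le x_l\le b$.
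\end{proof}

\begin{corollary}\label{cor:upper}
Let $R$ be $F_e$-controlled, with a transition invariant composed of $k$ relations $H$-bounded by $F_h$. Put $m=\max(e,h-1)$. Then $R$ is bounded by a function in $\Ack_{m+k}$. For large $x$ one may take $F_{m+k}(\exp_8(F_h(x)))$, and if $k\ge4$ also $F_{m+k}(k(F_h(x)+2))$.
\end{corollary}
\begin{proof}
Take $g=F_m$, $f=F_h$ and all $\alpha_i=1$.
\end{proof}

The level $\delta$ in Theorem~\ref{thm:upper} is already attained by ranking functions.

\begin{proposition}\label{prop:lower}
For every control function $g$ there is a deterministic $g$-controlled $R$ which, for infinitely many $x$, has a sequence of length $g_\delta(x-1)$ starting from $x$, and which has a transition invariant composed of relations with ranking functions $w_i:\N\to\omega^{\alpha_i}$ satisfying $N(w_i(y))\le y$.
\end{proposition}
\begin{proof}
Take infinitely many disjoint sets of the form in Lemma~\ref{lem:hardy}(2), and let $R$ run upwards through each. If $y$ has label $\xi$ in one of these sets, put $w_i(y)=\pi_i(\xi)$. Otherwise put $w_i(y)=0$. By Lemma~\ref{lem:proj}, the relations ``$w_i$ decreases'' cover $R^+$.
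\end{proof}

In particular, for $e=h$ the level $k+h$ in Corollary~\ref{cor:upper} is optimal.

\subsection{From bounds to transition invariants}

Here no control is assumed, so a computation may visit small and large states in any order.

\begin{theorem}\label{thm:converse}
Let $h\ge0$ and $m=\max(h-1,0)$, and put
\[
G(x)=F_{m+k-1}^{(kt)}(1),\qquad\text{where }t=F_h(x)-1.
\]
Every relation $R$ bounded by $G$ has a transition invariant composed of $k$ relations with weight functions strictly below $F_h$. In particular these relations are bounded by $F_h$.
\end{theorem}
\begin{proof}
Let $\hgt(x)$ be the greatest number of steps in an $R$-sequence from $x$. Then $\hgt(x)<G(x)$, and $yR^+x$ implies $\hgt(y)<\hgt(x)$. The range of $\hgt$ is an initial segment of $\N$. For $n$ in this range let $a_n$ be the least state with $\hgt(a_n)=n$. The states $a_n$ are distinct.

Define a linear order $\prec$ on $\N^k$ as follows. Compare first the minimum coordinates, then the first positions at which the minimum is attained, and then the vectors lexicographically. This order extends the componentwise order $\le$. Recursively, let
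\[
w_n=\text{the $\prec$-least vector in }[0,F_h(a_n))^k\setminus\{w_0,\dots,w_{n-1}\}.
\]

Assume for the moment that $w_n$ always exists. If $n'<n$, then $w_n\not\le w_{n'}$. Otherwise $w_n$ would have been available at stage $n'$, and preferred to $w_{n'}$. So the relations
\[
yT_ix\iff w_{\hgt(y)}(i)<w_{\hgt(x)}(i)\qquad(i<k)
\]
cover $R^+$. Their weights satisfy $w_{\hgt(x)}(i)<F_h(a_{\hgt(x)})\le F_h(x)$, as required.

Now suppose that $n$ is the first stage at which no vector is available. Put $x=a_n$, $t=F_h(x)-1$ and $U=\{w_0,\dots,w_{n-1}\}$, so that $[0,t]^k\subseteq U$. Let $B$ be the set of members of $U$ with some coordinate at least $t$. We shall show that $|B|\ge G(x)$, contradicting $|U|=n=\hgt(x)<G(x)$.

We need the inequality $F_h(x+z)\ge F_h(x)+F_h(z)-1$. It is an equality if $h\le1$ or $xz=0$. In the other cases it follows from $F_h(u+1)\ge F_{h-1}(F_h(u))\ge2F_h(u)$.

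If $w_j\in B$, then $F_h(a_j)\ge F_h(x)$ and $a_j\ne x$, so $a_j>x$. Hence among any $z\ge1$ members of $B$ there is a $w_j$ with $a_j\ge x+z$, and then $F_h(a_j)\ge t+F_h(z)$. By the choice of this $w_j$:
\begin{itemize}
\item[$(*)$] If at least $z\ge1$ members of $B$ are $\succ v$, and all coordinates of $v$ are below $t+F_h(z)$, then $v\in U$.
\end{itemize}

For $a<t$, $i<k$ and $u\in\N^{k-1}$, let $v_{a,i}(u)$ have the entry $a$ in position $i$ and the entries $t+u_1,\dots,t+u_{k-1}$ in the other positions. The order $\prec$ sorts these vectors lexicographically by $(a,i,u)$. Those which lie in $U$ lie in $B$. For $1\le j\le k-1$, a \emph{$j$-slab} is the set of such vectors obtained by fixing $a$, $i$ and the first $k-1-j$ entries of $u$.

\begin{claim}
Let $z\ge1$, and let $S$ be a $j$-slab whose fixed entries of $u$ are at most $z$. If at least $z$ members of $B$ lie above all of $S$, then at least $F_{m+j}(z)$ members of $B$ are $\succeq\min_\prec S$.
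\end{claim}

For $j=1$, $(*)$ puts the first $F_h(z)$ vectors of $S$ into $B$, and $z+F_h(z)\ge F_{m+1}(z)$. A $(j+1)$-slab splits into $j$-slabs $S_0\prec S_1\prec\cdots$ according to its first free entry. Apply the induction hypothesis to $S_z,S_{z-1},\dots,S_0$ in turn, each time with the count just obtained. The count reaches $F_{m+j}^{(z+1)}(z)=F_{m+j+1}(z)$. This proves the claim.

There are $kt$ different $(k-1)$-slabs, and $(t,\dots,t)\in B$ lies above all of them. Applying the claim to them in decreasing order, starting from $z=1$, gives $|B|\ge F_{m+k-1}^{(kt)}(1)=G(x)$.
\end{proof}

The weights are computable from $\hgt$. So they are computable when $R$ comes from a computable transition function with a decidable set of final states. Thus computable witnesses need no extra relations, a point left open in \cite[Section 8.2]{SY}.

\begin{proof}[Proof of the Main Theorem]
Write $F=F_{m+k-1}$ and $t=F_h(x)-1\ge x$. Since $F\ge F_1$, we have $F^{(j)}(1)\ge2^j$. If $t\ge1$, then
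\[
G(x)\ge F^{(t+1)}(F^{(t-1)}(1))\ge F^{(t+1)}(t)=F_{m+k}(t)\ge F_{m+k}(x).
\]
If $t=0$, then $x=0$ and $G(0)=1=F_{m+k}(0)$. So Theorem~\ref{thm:converse} gives (1). For large $x$ and $j=\lceil\log_2(kt)\rceil$ we also have
\[
G(x)\ge F^{(kt-j)}(kt)\ge F_{m+k}(kt-j-1),
\]
which gives the first half of (4). Corollary~\ref{cor:upper} gives (2) and the second half of (4).

For (3), let $R$ run upwards through infinitely many disjoint intervals $[x,x+F_{m+k}(x))$. It is deterministic, $F_0$-controlled and bounded by $F_{m+k}$. Suppose that $k-1$ relations $H$-bounded by $F_h$ cover $R^+$. If $k=2$, each run is transitive for the single relation, so it has length at most $F_h(x)$. If $k\ge3$, Corollary~\ref{cor:upper} bounds its length by $F(\exp_8(F_h(x)))\le F^{(10)}(x)$. For large $x$ both bounds are less than $F_{m+k}(x)$, a contradiction.
\end{proof}

\begin{corollary}
The least number of $F_0$-bounded relations which suffices to cover $R^+$ for every $R$ bounded by $F_n$ is $n$ if $n\ge2$. It is $n+1$ if $n\le1$.
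\end{corollary}
\begin{proof}
For $n\ge2$ this is the Main Theorem with $h=0$. For $n=0$ take $R^+$ itself. For $n=1$ two relations suffice because $F_1\le F_2$, and a run of length $2x+1$ from a state $x\ge1$ shows that one does not.
\end{proof}

Theorem~\ref{thm:upper} has a converse for all ordinals too. Write $\Phi_\delta=(F_0)_\delta$ for the function at level $\delta$ of the hierarchy.

\begin{theorem}\label{thm:ordinal}
Every relation $R$ bounded by $\Phi_\delta$ has a transition invariant composed of relations $T_i$ of $H$-rank $\omega^{\alpha_i}$ with norm $2x+2$. Conversely, an $F_0$-controlled relation with such an invariant is bounded for large $x$ by $\Phi_\delta(\exp_8(2x+2))$, and by $\Phi_\delta(k(2x+4))$ if $\delta\ge4$.
\end{theorem}
\begin{proof}
The second assertion is a case of Theorem~\ref{thm:upper}. For $\delta=2$ the first follows from the Main Theorem, so let $\delta\ge3$. We may assume that $\alpha_0$ is the greatest of the $\alpha_i$. Write $\alpha_0=1+\alpha_0'$, and put $\delta'=\alpha_0'\oplus\alpha_1\oplus\dots\oplus\alpha_{k-1}\ge2$ and $g=F_1$. Then $\Phi_\delta\le g_{\delta'}$. Indeed $\delta'=\delta$ if $\delta$ is infinite, and $\Phi_{n+1}\le g_n$ by induction on finite $n$.

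Let $\hat x$ be the least number of the form $2^n-1$ above $x$, so that $x<\hat x\le2x+1$. Write $y\lhd x$ if $yR^+x$ and $\hat y>\hat x$. By recursion on $\lhd$, let $o(x)$ be the least ordinal below $\omega^{\delta'}$ which has norm at most $\hat x$ and exceeds $o(y)$ for all $y\lhd x$. If there is none, put $o(x)=\omega^{\delta'}$.

If $o(x)\ge\gamma>0$, then by minimality some $y\lhd x$ has $o(y)\ge\gamma[\hat x]$. So, by \eqref{eq:greedy} and induction on $\gamma$, whenever $o(x)\ge\gamma$ there is a $\lhd$-sequence $y_0,y_1,\dots$ from $x$ such that the numbers $\hat y_j$ form a $\gamma$-large set. But any $\lhd$-sequence from $x$ has at most $\Phi_\delta(x)\le g_{\delta'}(\hat x-1)$ terms, and $\hat y_j\ge g^{(j)}(\hat x)$. By Lemma~\ref{lem:hardy}(2) the numbers $\hat y_j$ form an $\omega^{\delta'}$-small set. Hence $o(x)<\omega^{\delta'}$ for every $x$.

Take the maps $\pi_i$ of Lemma~\ref{lem:proj} for $\delta'$, and put $w_i=\pi_i\circ o$. For $i\ge1$ let $yT_ix$ mean $w_i(y)<w_i(x)$. Let
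\[
yT_0x\iff yR^+x\ \wedge\ \bigl(\hat y\le\hat x\ \vee\ w_0(y)<w_0(x)\bigr).
\]
These relations cover $R^+$, and for $i\ge1$ the ranking function $w_i$ gives the required $H$-rank.

Given a transitive $T_0$-sequence $\sigma$, let $z$ be its first entry with greatest $\hat z$. The entries are distinct and below $\hat z$, so $|\sigma|\le\hat z$. Assign to $\sigma$ the ordinal $\omega\cdot w_0(z)+(\hat z-|\sigma|)<\omega^{\alpha_0}$. Its norm is at most $\hat z+1\le2\max\sigma+2$. When $\sigma$ is extended by $y$, either $\hat y\le\hat z$ and the finite part drops, or $y$ replaces $z$ and $w_0$ drops.
\end{proof}

\section{Bounded versions of the Termination Theorem}\label{sec:rm}

Recall that $\RCAs$ consists of elementary function arithmetic with $\Delta^0_0$-induction and $\Delta^0_1$-comprehension. A set $H$ is \emph{weakly homogeneous} if all pairs of consecutive elements of $H$ have the same color.

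Following \cite{SY}, $\PH^{h,2}_k$ is this statement: if $f:\N\to\N$ is increasing and $f(n+1)<F_h(f(n))$ for all $n$, then every $k$-coloring of the pairs from the range of $f$ has a homogeneous set $H$ with $|H|>\min H$. The statement $\WPH^{h,2}_k$ asks only for a weakly homogeneous set. We read $y<F_h(x)$ as ``no $z\le y$ equals $F_h(x)$'', which does not presuppose totality. In \cite[Section 7]{SY} these two principles are identified with the bounded Termination Theorems for $H$-bounds and for bounds, respectively.

The next theorem shows that they have the same strength. For $\WPH$ the corresponding growth rates were computed in \cite{OP}.

\begin{theorem}[$\RCAs$]
For standard $h\ge1$ and $k\ge2$, the statements $\PH^{h,2}_k$, $\WPH^{h,2}_k$ and $\Tot(F_{h+k})$ are equivalent.
\end{theorem}
\begin{proof}
``$\Tot\Rightarrow\PH$''. Take a large $t\ge f(0)$ and put $x_n=F_h^{(n)}(t)\ge f(n)$. Copy the coloring to the $F_h$-thick set $\{x_n:n\in\N\}$. Theorem~\ref{thm:ramsey}(1), with $c=1$ and all $\alpha_i=1$, gives an $\omega$-large homogeneous set. The corresponding subset of the range of $f$ is as required.

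This case of the theorem is provable in $\RCAs+\Tot(F_{h+k})$. The induction on $\delta$ in Lemma~\ref{lem:rho} consists of $k-2$ external steps. Every other induction or recursion concerns finite objects bounded by a fixed composition of functions $F_j$ with $j\le h+k$.

``$\PH\Rightarrow\WPH$''. Trivial.

``$\WPH\Rightarrow\Tot$''. The function $F_2$ is total. Assume that $F_j$ is total, where $2\le j<h+k$, and put $e=\min(h,j-1)$. We show that $F_{e+k}$ is total. Since $e+k\ge j+1$, external induction on $j$ then finishes the proof.

Fix $x\ge k$. The sequence $x_n=F_e^{(n)}(x)$ exists because $F_{e+1}$ is total. As $1\le e\le h$, the function $f(n)=x_n+1$ satisfies $f(n+1)<F_h(f(n))$. By bounded recursion define $\xi_0=(\omega^k)[x_0]$, and $\xi_{n+1}=\xi_n[x_{n+1}]$ as long as $\xi_n>0$.

Suppose that $0$ is never reached. Color $\{f(n),f(n')\}$ by the greatest exponent at which $\xi_n$ and $\xi_{n'}$ differ. Along a weakly homogeneous set with minimum $f(n)$, one coefficient strictly decreases from a value at most $x_n$. Such a set has at most $f(n)$ elements, contrary to $\WPH^{h,2}_k$. Hence $\xi_n=0$ for some $n$. By \eqref{eq:hardy} and bounded induction, $F_{e+k}(x)$ exists and equals $x_{n+1}$.
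\end{proof}

In particular $\WPH^{h,2}_k$ implies $\Tot(F_{\max(k,h)})$ over $\RCAs$, as was asked in \cite{SY}.

\section{Iterated version}\label{sec:iter}

Following \cite{BW}, a finite set $X$ is \emph{$0$-dense} if it is nonempty and $|X|>\min X$. It is \emph{$(n+1)$-dense} if every $2$-coloring of $[X]^2$ has an $n$-dense homogeneous subset. Using weakly homogeneous subsets instead defines \emph{$n$-w-density}. Let $HH_n(x)$ and $WW_n(x)$ be the least $y$ such that $(x,y]$ is $n$-dense and $n$-w-dense, respectively. These are the functions used in \cite[Section 9]{SY} to bound $n$ nested applications of the $H$-closure Theorem and of the Termination Theorem. There they are shown to be primitive recursive.

\begin{theorem}
For every $n\ge1$ there is $C$ such that, for all large $x$,
\[
F_{2^n}(x)<WW_n(x)\le HH_n(x)\le F_{2^n}^{(C)}(x).
\]
\end{theorem}
\begin{proof}
The middle inequality is immediate.

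For the first, we show by induction on $n\ge0$ that if $Z$ is $\omega^{2^n}$-small, then $Z+1=\{z+1:z\in Z\}$ is not $n$-w-dense. For $n=0$ this is the inequality $|Z|\le\min Z+1$. For the step apply Lemma~\ref{lem:proj} to $2^n\oplus2^n$, and color each pair by an $i$ for which $\pi_i$ decreases on the corresponding labels. Every weakly homogeneous set then has the form $Z'+1$ with $Z'$ an $\omega^{2^n}$-small set. Now take $Z=[x,y)$ with $y\le F_{2^n}(x)$ and use Lemma~\ref{lem:hardy}(1).

For the last inequality we work inside the squares, since regularity then survives the passage to a homogeneous subset. We show that there is $c_n$ such that every $\omega^{2^n}c_n$-large set of squares with sufficiently large minimum is $n$-dense. Take $c_0=1$. Given $c_n$, put $r=\Ram_2(c_n+1)-1$, $c_{n+1}=9r$ and $\delta=2^{n+1}$.

Let $Z$ be an $\omega^\delta c_{n+1}$-large set of squares with sufficiently large minimum $t$. End-extend it to an infinite set $X$ of squares, with successor function $s$. Then $s_1(y)\ge(y+1)^2$, so $s$ is regular, and $X$ is $s$-thick. Extend any $2$-coloring of $[Z]^2$ to $[X]^2$. Theorem~\ref{thm:ramsey}(1) gives an $\omega^{2^n}c_n$-large homogeneous set whose maximum is at most
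\[
(s_\delta\circ\exp_8)^{(r)}(t)\le s_\delta^{(9r)}(t)\le\max Z,
\]
where the last step uses Lemma~\ref{lem:hardy}(1). This subset of $Z$ is $n$-dense by the induction hypothesis. So $Z$ is $(n+1)$-dense.

Now let $s$ be the successor function of the set of all squares. By Lemma~\ref{lem:hardy}(1), $HH_n(x)\le s_{2^n}^{(c_n)}(s(x))$ for large $x$. Since $s_1(y)\le(2y+2)^2$, the function $s_2$ is at most doubly exponential, so it is bounded by a fixed iterate of $F_2$. If $s_j\le F_j^{(a)}$, then $s_{j+1}(y)\le F_{j+1}(a(y+1))$, which is bounded by a fixed iterate of $F_{j+1}$. So $s_{2^n}$ is bounded by a fixed iterate of $F_{2^n}$.
\end{proof}

\section{Open Questions}

For $k=2,3$ the Main Theorem gives the exact number of relations and the exact level of the hierarchy, but not the asymptotics of item (4).

\begin{question}
For $k=2,3$, how fast can $f$ grow if every relation bounded by $f$ has a transition invariant composed of $k$ relations $H$-bounded by $F_0$?
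\end{question}

In Theorem~\ref{thm:ordinal}, all the relations except $T_0$ come with ranking functions.

\begin{question}
Does every relation bounded by $\Phi_\delta$ have a transition invariant composed of relations which all have ranking functions into $\omega^{\alpha_i}$ of linear norm?
\end{question}

\end{document}
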